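# Optimal homogenization rates in Lipschitz domains, uniformly in the contrast

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet problem for periodic elliptic systems with soft and stiff inclusions in a Lipschitz domain. Fu and Jing proved that the error of the two-scale expansion is $O(\varepsilon^{1/2})$ in $H^1$, uniformly in the contrast. We prove that the same error is $O(\varepsilon)$ in $H^{1/2}$, in $L^{2d/(d-1)}$ and in the distance-weighted energy norm, again uniformly in the contrast. These bounds are sharp, and they need no additional regularity of the domain, the coefficients or the data. For uniformly elliptic coefficients they remove the logarithm from the estimates of Kenig–Lin–Shen and Xu. This answers a question of Kenig, Lin and Shen for the Dirichlet problem.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$, $m\ge1$ and $Y=(-\frac12,\frac12)^d$, and let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain. Put $\rho=\operatorname{dist}(\cdot,\mathbb R^d\setminus\Omega)$. For a periodic function $B$, write $B^\varepsilon=B(\cdot/\varepsilon)$ and $\langle B\rangle=\int_YB$. Repeated indices are summed.

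Let $A=(A_{ij})$ be measurable and $\mathbb Z^d$-periodic, with $A_{ij}(y)\in\mathbb R^{m\times m}$. It acts on $\xi\in(\mathbb R^m)^d$ by $(A\xi)_i=A_{ij}\xi_j$, and $A^*_{ij}=A_{ji}^T$. We assume
$$A\xi\cdot\xi\ge\mu|\xi|^2,\qquad |A\xi|\le\mu^{-1}|\xi|,\qquad\text{and either }A=A^*\text{ or }m=1.$$

Let $\omega_1,\dots,\omega_N$ be Lipschitz domains with connected boundaries and disjoint closures contained in $Y$. Give $\omega_k$ a contrast $\delta_k\in(0,\infty)$. Let $a$ be the periodic coefficient equal to $\delta_kA$ on $\omega_k$ and to $A$ elsewhere. The case $N=0$ is classical homogenization.

Fix $\kappa>0$. A set $I=\varepsilon(n+\omega_k)$, $n\in\mathbb Z^d$, is a *retained inclusion* if $I\subset\Omega$ and $\operatorname{dist}(I,\partial\Omega)>\kappa\varepsilon$. We then put $\delta_I=\delta_k$. Let $\Lambda_\varepsilon=\delta_I$ on each retained inclusion and $\Lambda_\varepsilon=1$ elsewhere, and set $a_\varepsilon=\Lambda_\varepsilon A^\varepsilon$. We study
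$$L_\varepsilon u:=-\operatorname{div}(a_\varepsilon\nabla u)=f\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega .$$

The corrector $\chi\xi=\chi_j\xi_j$ is the periodic mean-zero solution of $\operatorname{div}a(\xi+\nabla\chi\xi)=0$. Put
$$\Phi\xi=\xi+\nabla\chi\xi,\qquad q=a\Phi,\qquad \widehat A=\langle q\rangle,\qquad \widehat L=-\operatorname{div}\widehat A\nabla .$$
Let $\hat u$ solve $\widehat L\hat u=f$ in $\Omega$ with $\hat u=g$ on $\partial\Omega$. On each retained inclusion $I$, let $b\in H^1_0(I)$ solve $L_\varepsilon b=f$, and put $b=0$ elsewhere.

Fix $J\in C_c^\infty(B_{1/2})$ with $J\ge0$ and $\int J=1$. Let $S_\varepsilon$ be convolution with $\varepsilon^{-d}J(\cdot/\varepsilon)$. Let $0\le\eta_\varepsilon\le1$ vanish where $\rho<3\varepsilon$ and equal $1$ where $\rho>4\varepsilon$. Define
$$U=S_\varepsilon(\eta_\varepsilon\nabla\hat u),\qquad w=u-\hat u-\varepsilon\chi^\varepsilon U-b\in H^1_0(\Omega).$$
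For $N=1$, this is exactly the error function of [FJ].

### 1.2 Known results

**High contrast.** For $N=1$ and $A=A^*$, Fu and Jing [FJ, Theorem 1.1] proved
$$\|w\|_{H^1(\Omega)}\le C\varepsilon^{1/2}\big(\|f\|_{L^2(\Omega)}+\|\nabla_{\tan}g\|_{L^2(\partial\Omega)}\big),\tag{1.1}$$
with $C$ independent of the contrast. Liu and Du [LD] obtained the same rate for a traction problem with rigid inclusions in Lipschitz domains. Wang [W] obtained the $L^2$ rate $\varepsilon$ for a Lamé–Stokes system, assuming $\partial\Omega\in C^{1,1}$ and $\hat u\in H^2$.

**Uniformly elliptic coefficients.** The $L^2$ rate $\varepsilon$ is known when $\hat u$ has two integrable derivatives, for instance when $\hat u\in H^2(\Omega)$. See Griso [Gr], Suslina [Su], Kenig–Lin–Shen [KLS] and Shen [S1]. In a Lipschitz domain, $H^2$ regularity can fail even for smooth data.

For $f\in L^2(\Omega)$, $g\in H^1(\partial\Omega)$ and symmetric $A$, the best bounds I know are the following.

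* For Hölder continuous $A$, the $L^2$ error is $O(\varepsilon|\ln\varepsilon|^{1/2+\sigma})$ for every $\sigma>0$. The corrected error is $O(\varepsilon|\ln\varepsilon|)$ in $H^{1/2}$ and in the distance-weighted energy norm [KLS, Theorems 1.1 and 4.1].
* For measurable $A$, the $L^2$ error is $O(\varepsilon|\ln\varepsilon|)$ (Xu [X]).

After their formula (1.8), Kenig, Lin and Shen note that it is not known whether the logarithm is necessary, even in smooth domains. Zhuge [Z] also records the optimal rate in Lipschitz domains as open.

### 1.3 New results

Put $p=\frac{2d}{d+1}$ and $p'=\frac{2d}{d-1}$, and let
$$M=\|f\|_{L^p(\Omega)}+\|g\|_{H^1(\partial\Omega)},\qquad M_2=\|f\|_{L^2(\Omega)}+\|g\|_{H^1(\partial\Omega)}.$$
Throughout, $C$ depends only on $d,m,\mu,\kappa,J,\Omega$ and the sets $\omega_k$. **It is independent of $\varepsilon\in(0,1)$ and of $(\delta_1,\dots,\delta_N)\in(0,\infty)^N$.**

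**Theorem 1.** Let $g\in H^1(\partial\Omega)$.

(a) If $f\in L^p(\Omega)$, then
$$\|w\|_{H^{1/2}(\Omega)}+\|u-\hat u-b\|_{L^{p'}(\Omega)}\le C\varepsilon M.$$
Moreover, $\|w\|_{H^s(\Omega)}\le C_s\varepsilon^{3/2-s}M$ for $\frac12\le s\le1$.

(b) If $f\in L^2(\Omega)$, then
$$\int_\Omega\Big(|\nabla w|^2+|a_\varepsilon\nabla u-q^\varepsilon U|^2\Big)(\rho+\varepsilon)\,dx\le C\varepsilon^2M_2^2 .$$

If $\partial\Omega$ is connected, subtracting a constant replaces $\|g\|_{H^1}$ by $\|\nabla_{\tan}g\|_{L^2}$. Thus each part implies (1.1). Part (b) gives the rate $\varepsilon$ for the gradient and the flux on interior subdomains, including inside arbitrarily stiff inclusions. Soft and stiff inclusions may be present together.

**Corollary 2.**

(i) If $N=0$, then $\|u-\hat u\|_{L^{p'}(\Omega)}\le C\varepsilon M$. In particular, the logarithm in the Dirichlet estimate of [KLS] is not necessary.

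(ii) Let $\delta_*=\min(1,\delta_1,\dots,\delta_N)$. Then $\|u-\hat u\|_{L^2(\Omega)}\le C(\varepsilon+\varepsilon^2/\delta_*)M_2$.

(iii) If $A=A^*$, the Dirichlet eigenvalues of $L_\varepsilon$ and $\widehat L$ satisfy $|\lambda_{\varepsilon,k}^{-1}-\widehat\lambda_k^{-1}|\le C(\varepsilon+\varepsilon^2/\delta_*)$ for all $k$.

**Proposition 3 (sharpness).**

(i) For all data and contrasts,
$$\|u-\hat u-b\|_{L^2(\Omega)}\ge\varepsilon\Big(\int_\Omega\int_Y|\chi(y)\nabla\hat u(x)|^2\,dy\,dx\Big)^{1/2}-C\varepsilon^{3/2}M .$$

(ii) The exponent $p'$ in Theorem 1(a) cannot be increased.

(iii) The rate $\varepsilon^{3/2-s}$ in (a) cannot be improved. The weight in (b) cannot be replaced by $(\rho+\varepsilon)^\alpha$ with $\alpha<1$.

### 1.4 Method

The residual of the expansion has size $\varepsilon$ in $L^2(\rho\,dx)$. However, $\rho$ just fails to be an $A_2$ weight, and inverting the equation in this space costs a logarithm.

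We instead show that, away from the boundary layer, $w$ solves a *constant-coefficient* system (Proposition 9). The rate $\varepsilon^{1/2}$ already makes all but one of its source terms small enough. The remaining term is an explicit third derivative of $\hat u$. We solve for it by a layer potential with an odd kernel, which loses nothing (Lemma 10).

Several ingredients are borrowed. The local extension operators are those of [S2, FJ]. Cutoffs that are constant near inclusions appear in work on suspensions, such as [DG]. Identity (5.2) comes from Tartar's oscillating test functions and is related to the homogenization commutator of [DGO]. We do not assume (1.1).

## 2. Notation and quoted facts

Put
$$\Omega^t=\{\rho>t\},\qquad O_t=\Omega\setminus\Omega^t,\qquad r=\rho+\varepsilon,\qquad \gamma_t=\min\{1,(\rho/t-1)_+\}.$$
Functions on $\Omega$ are extended by zero. We write $\|\cdot\|_E$ for the $L^2(E)$ norm and $\|\cdot\|$ for the $L^2(\mathbb R^d)$ norm.

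For a bounded Lipschitz domain $D$, with $\rho_D=\operatorname{dist}(\cdot,\partial D)$, define
$$[\![F]\!]_D^2=\sup_{t>0}\frac1t\int_{D\cap\{\rho_D<t\}}|F|^2+\int_D\rho_D|\nabla F|^2 .$$
The first term controls $\|F\|_D^2$. It is bounded by a constant times the squared $L^2(\partial D)$ norm of the nontangential maximal function of $F$. The sources for (F1) and (F2) bound this maximal function.

**(F1)** Let $\widehat L$ have constant, symmetric, strongly elliptic coefficients. If $h\in H^1(D)$, $\widehat Lh=0$ and $h|_{\partial D}\in H^1(\partial D)$, then
$$[\![h]\!]_D\le C\|h\|_{L^2(\partial D)},\qquad [\![\nabla h]\!]_D\le C\|h\|_{H^1(\partial D)}.$$
The constant depends only on $d,m$, the ellipticity bounds, and the diameter and Lipschitz character of $D$. See [Ga, DKPV], or [KLS, Theorem 2.1 and the proof of Lemma 4.3].

**(F2)** Let $\mathcal K\in C^\infty(\mathbb R^d\setminus\{0\})$ be odd and homogeneous of degree $1-d$. Then
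$$[\![\mathcal K*(\psi\,dS)]\!]_\Omega\le C\|\psi\|_{L^2(\partial\Omega)}.$$
The constant depends on $\Omega$ and on finitely many derivatives of $\mathcal K$ on the unit sphere. The maximal function bound is the Coifman–McIntosh–Meyer theorem [CMM]. The square function bound is in [HMMM, Section 5].

**(F3)** For $F\in H^1_{\rm loc}(\Omega)$,
$$\|F\|_{H^{1/2}(\Omega)}\le C\big(\|F\|_\Omega+\|\rho^{1/2}\nabla F\|_\Omega\big).$$
See [JK, Theorem 4.1]. This implication does not use harmonicity.

**(F4)** The Sobolev embeddings give $W^{1,p}(\Omega)\subset H^{1/2}(\Omega)\subset L^{p'}(\Omega)$. Applying the $W^{1,1}$ trace inequality to $|F|^2$ gives
$$\|F\|_{L^2(\partial\Omega)}+\sup_{t>0}t^{-1/2}\|F\|_{O_t}\le C\|F\|_{W^{1,p}(\Omega)}.$$
Hardy's inequality gives $\|F\|_{O_t}\le Ct\|\nabla F\|$ for $F\in H^1_0(\Omega)$.

**(F5)** There is $t_0>0$ such that the domains $\Omega^t$, $0<t<t_0$, have uniform Lipschitz character. Indeed, if $\Omega$ is locally the epigraph of $\psi$, then $\Omega^t$ is locally the epigraph of
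$$\sup_{|z|\le t}\big(\psi(\cdot+z)+\sqrt{t^2-|z|^2}\big),$$
whose Lipschitz constant is at most that of $\psi$.

## 3. Estimates independent of the contrast

Choose thin neighbourhoods $\widetilde\omega_k$ of $\overline{\omega_k}$, of width less than $\kappa/2$ and with disjoint closures in $Y$. Choose them so that each collar $\widetilde\omega_k\setminus\overline{\omega_k}$ is a connected Lipschitz domain. Every retained inclusion $I$ then has a corresponding neighbourhood $\tilde I\subset\Omega$, on which $a_\varepsilon=a^\varepsilon$.

Call a retained inclusion *soft* if $\delta_I\le1$ and *stiff* otherwise. Sobolev extension, Poincaré's inequality and scaling give two operators.

* For $v\in H^1(\tilde I)$, there is $Ev\in H^1(\tilde I)$ equal to $v$ on $\tilde I\setminus I$, with $\|\nabla Ev\|_I\le C\|\nabla v\|_{\tilde I\setminus I}$. In particular, $v-Ev\in H^1_0(I)$.
* For $v\in H^1(I)$, there is $E'v\in H^1_0(\tilde I)$ with $\nabla E'v=\nabla v$ on $I$ and $\|\nabla E'v\|_{\tilde I}\le C\|\nabla v\|_I$.

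Scaling also gives
$$\|\varphi\|_{L^{p'}(\tilde I)}\le C\varepsilon^{1/2}\|\nabla\varphi\|_{\tilde I}\qquad(\varphi\in H_0^1(\tilde I)).\tag{3.1}$$

**Lemma 4.** Let $v\in H^1_0(\Omega)$ and $P\in L^2(\Omega)$ satisfy $\operatorname{div}a_\varepsilon(\nabla v-P)=0$. Let $\zeta$ be Lipschitz and constant on each $\tilde I$. Then
$$\|\zeta\nabla v\|\le C\big(\|\zeta P\|+\big\||v||\nabla\zeta|\big\|\big).$$

*Proof.* On each stiff $I$, let $z_I\in H^1(I)$ solve the Neumann problem
$$\int_IA^\varepsilon(\nabla z_I-P)\cdot\nabla\varphi=0\qquad(\varphi\in H^1(I)).$$
Put $z=\sum_{I\text{ stiff}}E'z_I$. Since $\|\nabla z_I\|_I\le C\|P\|_I$, we have $\|\zeta\nabla z\|\le C\|\zeta P\|$.

Let $v'=v-z$. Let $P'=0$ on the stiff inclusions and $P'=P-\nabla z$ elsewhere. Since $\Lambda_\varepsilon$ is constant on each $I$, the choice of $z_I$ gives $\operatorname{div}a_\varepsilon(\nabla v'-P')=0$. Testing with $\zeta^2v'$ yields
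$$\int\Lambda_\varepsilon\zeta^2|\nabla v'|^2\le C\int\Lambda_\varepsilon\big(\zeta^2|P'|^2+|v'|^2|\nabla\zeta|^2\big).$$
Where $P'\ne0$, we have $\Lambda_\varepsilon\le1$. Where $\nabla\zeta\neq0$, we have $\Lambda_\varepsilon=1$ and $v'=v$. This gives the required bound outside the soft inclusions.

On a soft $I$, test with $v'-Ev'$. The factor $\delta_I$ cancels, and
$$\|\nabla v'\|_I\le C\big(\|P'\|_I+\|\nabla v'\|_{\tilde I\setminus I}\big).$$
Multiply by the constant value of $|\zeta|$ on $\tilde I$, square, and sum over $I$. ∎

**Lemma 5.** If $v\in H^1(\tilde I)$ and $-\operatorname{div}(a_\varepsilon\nabla v+\beta)=f$ in $\tilde I$, then
$$\|a_\varepsilon\nabla v\|_I\le C\big(\|\nabla v\|_{\tilde I\setminus I}+\|\beta\|_{\tilde I}+\varepsilon^{1/2}\|f\|_{L^p(\tilde I)}\big).$$

*Proof.* Test with $E'v$ and use (3.1). This bounds $\delta_I\|\nabla v\|_I^2$ by the right side times $\|\nabla v\|_I$. ∎

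**Lemma 6.** We have $\|\chi\|_{H^1(Y)}+\|q\|_Y+|\widehat A|\le C$ and $\widehat A\xi\cdot\xi\ge C^{-1}|\xi|^2$. There are periodic matrices $\Psi_{kij}$, with $\|\Psi\|_Y\le C$, such that
$$\int(q^\varepsilon-\widehat A)X\cdot\nabla\varphi=-\varepsilon\int\Psi^\varepsilon_{kij}\partial_kX_j\cdot\partial_i\varphi\tag{3.2}$$
for all $X\in C_c^\infty(\Omega)$ and $\varphi\in H^1(\Omega)$.

*Proof.* The proof of Lemma 4 works on the torus with $\zeta=1$ and $P=-\xi$. It bounds $\nabla\chi$. Lemma 5, applied to $v=y_j\xi_j+\chi\xi$, then bounds $q$, and hence $\widehat A$.

Let $\tilde v$ be obtained from $v$ by applying $E$ in every $\omega_k$. Then $\int_Y\nabla\tilde v=\xi$, so
$$\widehat A\xi\cdot\xi=\int_Ya\nabla v\cdot\nabla v\ge\mu\int_{Y\setminus\bigcup\omega_k}|\nabla v|^2\ge C^{-1}\int_Y|\nabla\tilde v|^2\ge C^{-1}|\xi|^2 .$$

Finally, solve $\Delta\Theta_{ij}=q_{ij}-\widehat A_{ij}$ on the torus and put $\Psi_{kij}=\partial_k\Theta_{ij}-\partial_i\Theta_{kj}$. Since $\partial_iq_{ij}=0$, we have $\partial_k\Psi_{kij}=q_{ij}-\widehat A_{ij}$. Integration by parts and antisymmetry in $(k,i)$ give (3.2) for smooth $\varphi$. The general case follows by density. ∎

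Let $\chi^*,\Phi^*,q^*,\Psi^*$ be the same objects built from $a^*$. They satisfy the same bounds. Moreover, $\langle q^*\rangle=\widehat A^*$, because
$$\widehat A\xi\cdot\xi'=\langle a\Phi\xi\cdot\Phi^*\xi'\rangle=\xi\cdot\langle q^*\rangle\xi'.$$
Hence $\widehat A$ is symmetric when $A$ is. When $m=1$, the operator $\widehat L$ depends only on the symmetric part of $\widehat A$. In both cases (F1) applies, with a constant independent of the contrasts.

## 4. The error in the energy norm

In what follows, $\tau$ denotes either $p$ or, when $f\in L^2$, the exponent $2$.

Let $\Gamma$ be the fundamental solution of $\widehat L$. Write $\hat u=V+h$ in $\Omega$, where $V=\Gamma*f$ and $\widehat Lh=0$. The Calderón–Zygmund estimate, the trace bound in (F4), and (F1) give
$$\|V\|_{W^{2,\tau}(\Omega)}\le C\|f\|_{L^\tau},\qquad[\![\nabla h]\!]_\Omega\le CM.\tag{4.1}$$
Put $G=1_\Omega\nabla\hat u$. By (F3) and (F4),
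$$\|G\|_{O_t}\le Ct^{1/2}M,\qquad\|G\|_{L^{p'}}\le CM.\tag{4.2}$$

Let $Y_n^k=\varepsilon(n+kY)$ and $Y_n=Y_n^1$. On $Y_n^4$, the weight $r$ is comparable to $r_n=r(\varepsilon n)$.

Let $K_0=4+\kappa+\sqrt d$. On $\Omega^{K_0\varepsilon}$ we have $\eta_\varepsilon=1$ and $a_\varepsilon=a^\varepsilon$. Call $n$ *interior* if $Y_n^4\subset\Omega^{K_0\varepsilon}$. Let $\xi^n$ be the mean of $G$ over $Y_n^4$ if $n$ is interior, and let $\xi^n=0$ otherwise. Let $\bar G=\xi^n$ on $Y_n$, and define
$$e_n=\|G-\xi^n\|_{Y_n^4}+\varepsilon^{1/2}\|f\|_{L^p(Y_n)}.$$

**Lemma 7.** We have $\sum e_n^2\le C\varepsilon M^2$ and $\sum r_ne_n^2\le C\varepsilon^2M_2^2$.

*Proof.* If $n$ is not interior, then $Y_n^4\cap\Omega\subset O_{C\varepsilon}$ and $r_n\le C\varepsilon$. By (4.2), the sum of $\|G\|^2_{Y_n^4}$ over these $n$ is at most $C\varepsilon M^2$.

For interior $n$, the Poincaré and Sobolev–Poincaré inequalities give
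$$\|G-\xi^n\|_{Y_n^4}^2\le C\frac{\varepsilon^2}{r_n}\int_{Y_n^4}\rho|\nabla^2h|^2+C\varepsilon\|\nabla^2V\|^2_{L^p(Y_n^4)}.$$
The first term is summed using (4.1) and $r_n\ge\varepsilon$.

For $Z=f$ or $Z=1_\Omega\nabla^2V$, the sum $\sum_n\varepsilon\|Z\|^2_{L^p(Y_n^4)}$ is at most $C\varepsilon\|Z\|_{L^p}^2$, because $p\le2$. By Hölder's inequality and $\frac dp-\frac d2=\frac12$, it is also at most $C\varepsilon^2\|Z\|^2$. Since $r_n\le C$, both claims follow. ∎

Write $X=O(e)$ if $\|X\|_{Y_n}\le Ce_n$ for every $n$. By Lemma 7,
$$X=O(e)\quad\Longrightarrow\quad\|X\|\le C\varepsilon^{1/2}M,\qquad\|r^{1/2}X\|\le C\varepsilon M_2.\tag{4.3}$$

For every $n$ we have $\|\eta_\varepsilon G-\xi^n\|_{Y_n^4}\le e_n$. Therefore
$$\sup_{Y_n^3}\big(|U-\xi^n|+\varepsilon|\nabla U|\big)\le C\varepsilon^{-d/2}e_n.\tag{4.4}$$
Consequently, for any periodic $B$ with $\|B\|_Y\le C$,
$$G-\bar G,\quad G-U,\quad B^\varepsilon(U-\bar G),\quad\varepsilon B^\varepsilon\nabla U\quad\text{are all }O(e).\tag{4.5}$$

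Put $\tilde u=u-b$, $\sigma=a_\varepsilon\nabla u$ and $\beta=a_\varepsilon\nabla b$. Testing the equation for $b$ with $b$ and using (3.1) gives
$$\|\beta\|_{Y_n}\le C\varepsilon^{1/2}\|f\|_{L^p(Y_n)}.\tag{4.6}$$
In particular, $\beta=O(e)$. Differentiating the definition of $w$ gives
$$\nabla\tilde u=\Phi^\varepsilon U+\nabla w+R,\qquad R_i=G_i-U_i+\varepsilon\chi_j^\varepsilon\partial_iU_j=O(e).\tag{4.7}$$

**Proposition 8.** There is $P=O(e)$ such that $\operatorname{div}a_\varepsilon(\nabla w-P)=0$ in $\Omega$. Moreover,
$$\|\nabla w\|\le C\varepsilon^{1/2}M,\tag{4.8}$$
$$\|\sigma-q^\varepsilon U\|_{Y_n}\le C\big(\|\nabla w\|_{Y_n}+e_n\big)\quad\text{for all }n.\tag{4.9}$$

*Proof.* Put $Q^0=(a_\varepsilon-a^\varepsilon)\Phi^\varepsilon U$. It is supported in the inclusions that were not retained. There it equals $(A\Phi-q)^\varepsilon U$, and $\bar G=0$. Hence $Q^0=O(e)$ by (4.5).

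By (4.7),
$$a_\varepsilon(\nabla w+R)=\sigma-\beta-q^\varepsilon U-Q^0.\tag{4.10}$$
For $\varphi\in H_0^1(\Omega)$ we have $\int\sigma\cdot\nabla\varphi=\int\widehat AG\cdot\nabla\varphi$. Thus (3.2) gives
$$\int a_\varepsilon(\nabla w+R)\cdot\nabla\varphi=\int Q\cdot\nabla\varphi,\tag{4.11}$$
where
$$Q_i=\widehat A_{ij}(G_j-U_j)+\varepsilon\Psi^\varepsilon_{kij}\partial_kU_j-\beta_i-Q_i^0=O(e).$$

We cannot divide $Q$ by $a_\varepsilon$ on a soft inclusion $I\subset Y_n$. However, $\sigma-\beta$ and $q^\varepsilon\xi^n$ are divergence-free in $I$, and $Q^0=0$ there. For $\varphi\in H^1_0(I)$, (4.10) and (4.11) therefore give
$$\Big|\int_IQ\cdot\nabla\varphi\Big|=\Big|\int_Ia_\varepsilon\Phi^\varepsilon(U-\xi^n)\cdot\nabla\varphi\Big|\le C\delta_Ie_n\|\nabla\varphi\|_I .$$
For general $\varphi\in H^1(\tilde I)$, split $\varphi=E\varphi+(\varphi-E\varphi)$ to obtain
$$\Big|\int_IQ\cdot\nabla\varphi\Big|\le Ce_n\big(\|\nabla\varphi\|_{\tilde I\setminus I}+\delta_I\|\nabla\varphi\|_I\big)\le Ce_n\|a_\varepsilon^*\nabla\varphi\|_{\tilde I}.$$
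By the Riesz representation theorem, there is $P_I\in L^2(\tilde I)$ with $\|P_I\|_{\tilde I}\le Ce_n$ and
$$\int_IQ\cdot\nabla\varphi=\int_{\tilde I}a_\varepsilon P_I\cdot\nabla\varphi\qquad(\varphi\in H^1(\tilde I)).$$

Let $\Sigma$ be the union of the soft inclusions. Since $|a_\varepsilon^{-1}|\le C$ outside $\Sigma$, the field
$$P=-R+1_{\Omega\setminus\Sigma}\,a_\varepsilon^{-1}Q+\sum_{I\text{ soft}}P_I$$
has the stated properties. Lemma 4 with $\zeta=1$, together with (4.3), gives (4.8).

Outside the stiff inclusions, $|a_\varepsilon|\le C$, so the bound (4.9) follows there from (4.10). For a stiff $I\subset Y_n$, put $v=\tilde u-x_j\xi^n_j-\varepsilon\chi^\varepsilon\xi^n$. On $\tilde I$,
$$\nabla v=\nabla w+R+\Phi^\varepsilon(U-\xi^n),\qquad a_\varepsilon\nabla v+\beta=\sigma-q^\varepsilon\xi^n .$$
Lemma 5 gives $\|\sigma-q^\varepsilon\xi^n\|_I\le C(\|\nabla w\|_{Y_n}+e_n)$. By (4.5) we may replace $\xi^n$ by $U$. ∎

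## 5. A constant-coefficient equation for the error

Let $K=K_0+\sqrt d$.

**Proposition 9.** There are constant matrices $\bar B_{kjl}$ and fields $H,F$ such that
$$\widehat Lw=\varepsilon\bar B_{kjl}\,\partial_k\partial_j\partial_lh+\partial_k\partial_jH_{kj}+\operatorname{div}F\quad\text{in }\Omega^{K\varepsilon},\tag{5.1}$$
and
$$|\bar B|\le C,\qquad\|H\|\le C\varepsilon^{3/2}M,\qquad\|F\|_{L^\tau(\Omega)}\le C\varepsilon\|f\|_{L^\tau}.$$

*Proof.* **Step 1: an exact identity.** Let $\varphi\in C_c^\infty(\Omega^{K_0\varepsilon})$. Testing $-\operatorname{div}\sigma=f$ with $\varphi+\varepsilon\chi^{*\varepsilon}\nabla\varphi$ gives
$$\int\sigma\cdot\Phi^{*\varepsilon}\nabla\varphi+\varepsilon\int\sigma_k\cdot\chi_j^{*\varepsilon}\partial_k\partial_j\varphi=\int\widehat A\nabla\hat u\cdot\nabla\varphi+\varepsilon\int f\cdot\chi^{*\varepsilon}\nabla\varphi .$$
On the support of $\varphi$ we have $\sigma=a^\varepsilon\nabla\tilde u+\beta$. By (3.2) for $a^*$,
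$$\int a^\varepsilon\nabla\tilde u\cdot\Phi^{*\varepsilon}\nabla\varphi=\int\nabla\tilde u\cdot q^{*\varepsilon}\nabla\varphi=\int\widehat A\nabla\tilde u\cdot\nabla\varphi-\varepsilon\int\partial_i\tilde u\cdot\Psi^{*\varepsilon}_{kij}\partial_k\partial_j\varphi .$$
Hence
$$\widehat L(\tilde u-\hat u)=\varepsilon\,\partial_k\partial_jH^0_{kj}-\operatorname{div}F^0\quad\text{in }\Omega^{K_0\varepsilon},\tag{5.2}$$
where
$$H^0_{kj}=(\Psi^{*\varepsilon}_{kij})^T\partial_i\tilde u-(\chi_j^{*\varepsilon})^T\sigma_k,\qquad F^0=\varepsilon(\chi^{*\varepsilon})^Tf-(\Phi^{*\varepsilon})^T\beta .$$

Define the periodic matrices
$$B_{kjl}=(\Psi^*_{kij})^T\Phi_{il}-(\chi_j^*)^Tq_{kl},\qquad\bar B=\langle B\rangle .$$
By Lemma 6, $\|B\|_{L^1(Y)}\le C$. Write $H^0_{kj}=B^\varepsilon_{kjl}U_l+H^1_{kj}$. Then (4.7), (4.9) and the Cauchy–Schwarz inequality give
$$\|H^1\|_{L^1(Y_n)}\le C\varepsilon^{d/2}\big(\|\nabla w\|_{Y_n}+e_n\big).\tag{5.3}$$
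Since $\|\chi^*\|_{L^{p'}(Y)}\le C$, Hölder's inequality and (4.6) give
$$\|F^0\|_{L^1(Y_n)}\le C\varepsilon^{(d+1)/2}\|f\|_{L^p(Y_n)}\le C\varepsilon^{1+d/\tau'}\|f\|_{L^\tau(Y_n)}.\tag{5.4}$$

**Step 2: averaging.** Let $T$ be convolution with $\varepsilon^{-d}(1_Y*J)(\cdot/\varepsilon)$. This kernel is supported in $2\varepsilon Y$, so
$$\sup_{Y_n}|TZ|\le C\varepsilon^{-d}\|Z\|_{L^1(Y_n^3)}.$$
Together with (5.3), (5.4), (4.8) and Lemma 7, this yields
$$\|TH^1\|\le C\varepsilon^{1/2}M,\qquad\|TF^0\|_{L^\tau}\le C\varepsilon\|f\|_{L^\tau}.$$

The operator $T$ averages over a full period, so $T(B^\varepsilon)=\bar B$. On $Y_n$ we therefore have
$$T(B^\varepsilon U)-\bar B\xi^n=T\big(B^\varepsilon(U-\xi^n)\big).$$
By (4.4), this is bounded pointwise by $C\varepsilon^{-d/2}e_n$. Thus $T(B^\varepsilon U)-\bar BG=O(e)$, and
$$\|TH^0-\bar BG\|\le C\varepsilon^{1/2}M.\tag{5.5}$$

Since $\langle\chi\rangle=0$, the same argument gives $T(\chi^\varepsilon U)=O(e)$. The function
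$$z=T(\tilde u-\hat u)=Tw+\varepsilon T(\chi^\varepsilon U)$$
therefore satisfies
$$\|z-w\|\le C\varepsilon\|\nabla w\|+C\varepsilon^{3/2}M\le C\varepsilon^{3/2}M.\tag{5.6}$$

**Step 3: conclusion.** Applying $T$ to (5.2) gives
$$\widehat Lz=\varepsilon\,\partial_k\partial_jTH^0_{kj}-\operatorname{div}TF^0\quad\text{in }\Omega^{K\varepsilon}.$$
Since $G=\nabla h+\nabla V$ in $\Omega$, equation (5.1) holds with
$$H_{kj}=\varepsilon\big(TH^0_{kj}-\bar B_{kjl}G_l\big)-\widehat A_{kj}(w-z),\qquad F_k=\varepsilon\bar B_{kjl}\partial_j\partial_lV-TF_k^0 .$$
The bounds follow from (5.5), (5.6), (4.1) and the estimate for $TF^0$. ∎

## 6. The third-order term

**Lemma 10.** There is $h_1\in C^\infty(\Omega)$ such that
$$\widehat Lh_1=\bar B_{kjl}\partial_k\partial_j\partial_lh\ \text{ in }\Omega,\qquad[\![h_1]\!]_\Omega\le CM.$$

*Proof.* Put $X_l=1_\Omega\partial_lh\in L^2(\mathbb R^d)$. Define the distributions
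$$\nu=\widehat A_{ij}\partial_iX_j,\qquad\nu_{jl}=\partial_jX_l-\partial_lX_j .$$
We first show that they have $L^2$ densities on $\partial\Omega$.

We have $\gamma_tX\to X$ in $L^2$ as $t\to0$. Since $\widehat Lh=0$,
$$\nu=\lim_{t\to0}\partial_i\gamma_t\,\widehat A_{ij}\partial_jh,\qquad\nu_{jl}=\lim_{t\to0}\big(\partial_j\gamma_t\,\partial_lh-\partial_l\gamma_t\,\partial_jh\big).$$
By (4.1), the action of either distribution on $\varphi\in C_c^\infty(\mathbb R^d)$ is bounded by
$$C\limsup_{t\to0}\,t^{-1}\|\nabla h\|_{O_{2t}}\|\varphi\|_{O_{2t}}\le CM\|\varphi\|_{L^2(\partial\Omega)}.$$
So each of them has the form $\psi\,dS$ with $\|\psi\|_{L^2(\partial\Omega)}\le CM$.

By the definitions of $\nu$ and $\nu_{jl}$,
$$\widehat LX_l=-\partial_l\nu-\widehat A_{ij}\partial_i\nu_{jl}\quad\text{in }\mathbb R^d.\tag{6.1}$$
Let $\mathcal F$ be the Fourier transform, and let $\ell(\theta)=\widehat A_{ij}\theta_i\theta_j$ be the symbol of $\widehat L$. Define $h_1\in L^2(\mathbb R^d)$ by
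$$\mathcal Fh_1=-\ell(\theta)^{-1}\bar B_{kjl}\,\theta_k\theta_j\,\mathcal FX_l .$$
Then $\widehat Lh_1=\bar B_{kjl}\partial_k\partial_jX_l$, which is the required equation in $\Omega$.

The multiplier defining $h_1$ is even and homogeneous of degree $0$. By (6.1), $\mathcal FX_l$ is obtained from $\mathcal F\nu$ and $\mathcal F\nu_{jl}$ by odd multipliers of degree $-1$. Hence $\mathcal Fh_1$ is a finite sum of terms $\mathfrak m\,\mathcal F(\psi\,dS)$. Each $\mathfrak m$ is odd, homogeneous of degree $-1$, and smooth off the origin. Its derivatives on the unit sphere are bounded uniformly in the contrasts, by Lemma 6.

Since $d\ge2$, each $\mathfrak m$ is locally integrable. Its inverse Fourier transform is an odd kernel $\mathcal K$, homogeneous of degree $1-d$ and smooth off the origin, again with uniform bounds. Thus $h_1$ is a finite sum of potentials $\mathcal K*(\psi\,dS)$, and (F2) applies. ∎

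## 7. Proofs of Theorem 1 and Corollary 2

If $\varepsilon$ is bounded below, the estimates for $w$ follow from (4.8). In Steps 1–3 we therefore assume $8K\varepsilon<t_0$.

**Step 1: decomposition.** We solve for the three source terms in (5.1) separately.

* Define $w_1$ by $\mathcal Fw_1=-\ell(\theta)^{-1}\theta_k\theta_j\mathcal FH_{kj}$. By Plancherel's theorem, $\|w_1\|\le C\varepsilon^{3/2}M$.
* Put $w_2=\Gamma*\operatorname{div}(1_\Omega F)$. The Calderón–Zygmund estimate gives $\|w_2\|_{W^{1,\tau}(\Omega)}\le C\varepsilon\|f\|_{L^\tau}$.
* Put $w_3=\varepsilon h_1$. By Lemma 10, $[\![w_3]\!]_\Omega\le C\varepsilon M$.

The function $w_0=w-w_1-w_2-w_3$ satisfies $\widehat Lw_0=0$ in $\Omega^{K\varepsilon}$, so it is smooth there.

By (F4), (4.8) and the three bounds above, each of $w,w_1,w_2,w_3$ has $L^2(O_{8K\varepsilon})$ norm at most $C\varepsilon^{3/2}M$. Hence
$$\sum_{i=0}^3\|w_i\|_{O_{8K\varepsilon}}\le C\varepsilon^{3/2}M.\tag{7.1}$$
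By the coarea formula, there is $t\in(2K\varepsilon,3K\varepsilon)$ with $\|w_0\|_{L^2(\partial\Omega^t)}\le C\varepsilon M$.

Apply (F1) in $\Omega^t$, using (F5). On $\Omega^{4K\varepsilon}$ we have $\operatorname{dist}(\cdot,\partial\Omega^t)\ge\rho-t\ge r/C$. Therefore
$$\int_{\Omega^{4K\varepsilon}}\big(|w_0|^2+r|\nabla w_0|^2\big)\le C\varepsilon^2M^2 .$$

Put $\gamma=\gamma_{4K\varepsilon}$ and $W=\gamma(w_0+w_3)\in H^1_0(\Omega)$. We have $r^{1/2}|\nabla\gamma|\le C\varepsilon^{-1/2}1_{O_{8K\varepsilon}}$ and
$$w-W-w_2=w_1+(1-\gamma)(w_0+w_3).$$
Using (7.1), we obtain
$$\|W\|+\|r^{1/2}\nabla W\|\le C\varepsilon M,\qquad\|w-W-w_2\|_\Omega\le C\varepsilon^{3/2}M.\tag{7.2}$$

**Step 2: Sobolev norms.** Put $W'=W+w_2$. By (7.2), (F3) and (F4), $\|W'\|_{H^{1/2}(\Omega)}\le C\varepsilon M$. In particular, $\|w\|\le C\varepsilon M$.

Split the Gagliardo integral at $|x-y|=\varepsilon$. For the near part use $w\in H^1(\mathbb R^d)$. For the far part write $w=W'+(w-W')$. This gives
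$$\iint_{\Omega\times\Omega}\frac{|w(x)-w(y)|^2}{|x-y|^{d+1}}\le C\Big(\varepsilon\|\nabla w\|^2+\|W'\|^2_{H^{1/2}(\Omega)}+\varepsilon^{-1}\|w-W'\|_\Omega^2\Big)\le C\varepsilon^2M^2 .$$
So $\|w\|_{H^{1/2}(\Omega)}\le C\varepsilon M$. Interpolation with (4.8) gives the $H^s$ bounds.

**Step 3: the weighted gradient.** Let $f\in L^2(\Omega)$. Put $W''=W+\gamma w_2$ and $v=w-W''$. Both belong to $H_0^1(\Omega)$. By (7.1), (7.2) and the $H^1$ bound on $w_2$,
$$\|r^{1/2}\nabla W''\|\le C\varepsilon M_2,\qquad\|v\|\le C\varepsilon^{3/2}M_2 .$$

Let $\pi$ be a nonnegative mollification of $1_Y$, at a fixed scale so small that $\pi=1$ on every $\widetilde\omega_k$. Its integer translates form a partition of unity. Put
$$\zeta(x)=\sum_nr_n^{1/2}\,\pi(x/\varepsilon-n).$$
Then $\zeta$ is constant on each $\tilde I$ and comparable to $r^{1/2}$. For neighbouring cells, $|r_n^{1/2}-r_{n'}^{1/2}|\le C\varepsilon^{1/2}$, so $|\nabla\zeta|\le C\varepsilon^{-1/2}$.

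By Proposition 8, $\operatorname{div}a_\varepsilon\big(\nabla v-(P-\nabla W'')\big)=0$. Lemma 4 and (4.3) give
$$\|r^{1/2}\nabla v\|\le C\big(\|r^{1/2}P\|+\|r^{1/2}\nabla W''\|+\varepsilon^{-1/2}\|v\|\big)\le C\varepsilon M_2 .$$
Hence $\|r^{1/2}\nabla w\|\le C\varepsilon M_2$.

**Step 4: the remaining terms.** Square (4.9), multiply by $r_n$, and sum over $n$. Step 3 and Lemma 7 then give the flux estimate, which completes (b).

For (a), note that $\sup_{Y_n}|U|\le C\varepsilon^{-d/p'}\|G\|_{L^{p'}(Y_n^4)}$. By (4.2),
$$\|\chi^\varepsilon U\|_{L^{p'}}\le C\|\chi\|_{L^{p'}(Y)}\|G\|_{L^{p'}}\le CM.$$
Since $u-\hat u-b=w+\varepsilon\chi^\varepsilon U$ and $H^{1/2}(\Omega)\subset L^{p'}(\Omega)$, part (a) follows. ∎

*Proof of Corollary 2.* If $N=0$, then $b=0$, which gives (i). In general, Poincaré's inequality on each inclusion gives $\|b\|\le C\varepsilon^2\delta_*^{-1}\|f\|$, which gives (ii). Taking $g=0$ in (ii) bounds $\|L_\varepsilon^{-1}-\widehat L^{-1}\|_{L^2\to L^2}$. The min–max principle then gives (iii). ∎

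## 8. Proof of Proposition 3

**(i)** Let $\Pi$ be the orthogonal projection that averages over each cell $Y_n$. Poincaré's inequality and (4.8) give $\|(1-\Pi)w\|\le C\varepsilon^{3/2}M$. Also, $\Pi(\chi^\varepsilon\bar G)=0$ and $\chi^\varepsilon(U-\bar G)=O(e)$. Therefore
$$\|(1-\Pi)(u-\hat u-b)-\varepsilon\chi^\varepsilon\bar G\|\le C\varepsilon^{3/2}M.\tag{8.1}$$
Finally, $\|\chi^\varepsilon\bar G\|^2=\iint|\chi(y)\bar G(x)|^2\,dy\,dx$ and $\|G-\bar G\|\le C\varepsilon^{1/2}M$. This proves (i).

**(ii)** Take $m=1$, $A=\mathrm{Id}$ and $f=0$. Let $\Omega$ be a ball, and let the only inclusion be a centred ball with a fixed contrast $\delta_1\ne1$. By symmetry, $\widehat L$ is a multiple of $-\Delta$. For $\xi\ne0$, the field $a\xi$ is not divergence-free, so $\chi\xi\neq0$. Hence $\|\chi\xi\|_Y\ge c|\xi|$.

Suppose that $\|u-\hat u\|_{L^s}\le C\varepsilon\|g\|_{H^1(\partial\Omega)}$ for some finite $s>p'$ and all $\varepsilon,g$. By Jensen's inequality, the functions
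$$\varepsilon^{-1}\big(\Pi|(1-\Pi)(u-\hat u)|^2\big)^{1/2}$$
have $L^s$ norm at most $C\|g\|_{H^1(\partial\Omega)}$. By (8.1), they converge in $L^2$ to $x\mapsto\|\chi\,G(x)\|_Y$. Fatou's lemma gives
$$\|\nabla\hat u\|_{L^s(\Omega)}\le C\|g\|_{H^1(\partial\Omega)}.$$

Now take $\hat u=\partial_1\Gamma(\cdot-x_t)$, where $x_t\notin\Omega$ is at distance $t$ from $\partial\Omega$. The left side is at least $ct^{d/s-d}$. The right side is at most $Ct^{(d-1)/2-d}$. Since $d/s<(d-1)/2$, letting $t\to0$ gives a contradiction.

**(iii)** Take $N=0$, $m=1$, $\Omega=Y$, $f=0$ and $g=x_1$, and let $1/\varepsilon$ be an odd integer. Choose a smooth $A$ and $\varphi\in C_c^\infty(Y)$ with $\int_YA\nabla y_1\cdot\nabla\varphi\ne0$.

At least $c\varepsilon^{1-d}$ cells $Y_n\subset\Omega$ touch $\partial\Omega$. On each of them $U=0$, so $w=u-x_1$. Put $\varphi_n=\varphi(\cdot/\varepsilon-n)$. The equation for $u$ and integration by parts give
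$$c\varepsilon^{d-1}\le\Big|\int A^\varepsilon\nabla w\cdot\nabla\varphi_n\Big|=\Big|\int_{Y_n}(w-\Pi w)\operatorname{div}(A^{*\varepsilon}\nabla\varphi_n)\Big|\le C\varepsilon^{d/2-2}\|w-\Pi w\|_{Y_n}.$$
Thus $\|w-\Pi w\|_{Y_n}^2\ge c\varepsilon^{d+2}$. Apply the fractional or ordinary Poincaré inequality on these cells and sum. We obtain
$$\|w\|_{H^s(\Omega)}\ge c_s\varepsilon^{3/2-s}\quad(\tfrac12\le s\le1),\qquad\int_\Omega r^\alpha|\nabla w|^2\ge c_\alpha\varepsilon^{1+\alpha}.$$
This proves (iii). ∎
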